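\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}

\title[An area proof of the landing of parameter rays]
{An area proof of the landing of parameter rays at non-recurrent critical portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F10; Secondary: 37F20, 30C55}
\keywords{critical portraits; non-recurrent; parameter rays; area theorem}

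\begin{document}

\begin{abstract}
Using Ma\~n\'e's theorem and the classical area theorem, we give a short proof of the
theorem of Gao--Zeng \cite{GZ19} that the parameter ray at a critical portrait of a
non-recurrent polynomial lands at this polynomial. The proof uses no quasiconformal
maps, and it yields a H\"older rate of convergence.
\end{abstract}
\maketitle

\section{Introduction}

The Mandelbrot set of the family $z\mapsto z^2+c$ can be explored from outside, along
the \emph{parameter rays} given by the Riemann map of its complement. Douady and
Hubbard \cite{DH84} showed that the rays of rational angle land, and identified their
landing points.

There are similar rays in each degree $d\geq2$. Write $\mathcal P_d$ for the space of
monic centered polynomials of degree $d$, and $\mathcal C_d$ for the set of those with
connected Julia set. The role of the angle is now played by a \emph{critical portrait}
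$\Theta$, which records the external rays ending at the critical points (see
Section~\ref{sec:portrait}). For $r>0$, exactly one polynomial
$f_r(\Theta)\in\mathcal P_d$ has portrait $\Theta$ and all its critical values escaping
at rate $r$ \cite[Theorem 3.7]{Ki05}. The curve $r\mapsto f_r(\Theta)$ is the
\emph{parameter ray} $R_{\mathcal C_d}(\Theta)$. It \emph{lands} at $f$ if
$f_r(\Theta)\to f$ as $r\to0$.

Kiwi \cite{Ki05} obtained landing for strictly preperiodic portraits. Gao and Zeng
\cite{GZ19} extended this to the portraits of non-recurrent polynomials. Following an
approach of Cui--Tan \cite{CT10,CT15}, they perturb the polynomial by surgery, run
Thurston's algorithm, and control the distortion by nested disk systems adapted to a
partial order on the critical points. Another route to such results goes through
rigidity. Gauthier and Vigny \cite[Section 4.2]{GV16} combine Kiwi's combinatorial
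continuity theorem with the rigidity theorem of Przytycki--Rohde \cite{PR99} to show
that certain impressions of critical portraits, containing topological Collet--Eckmann
polynomials, are singletons.

A polynomial is \emph{non-recurrent} if its Julia set is connected, it has no bounded
Fatou component, and no critical point with infinite orbit is an accumulation point of
its own orbit. The purpose of this note is to prove the following theorem directly. The
landing assertion is \cite[Theorem 1.1]{GZ19}; the rate is a by-product of our proof.

\begin{thm}\label{thm:main}
Suppose that $f\in\mathcal P_d$, $d\geq2$, is non-recurrent and that $\Theta$ is any of
its critical portraits. Then $R_{\mathcal C_d}(\Theta)$ lands at $f$. Moreover, for some
$\beta>0$, the coefficients of $f_r(\Theta)-f$ are $O(r^\beta)$ as $r\to0$.
\end{thm}

The idea is to estimate a single integral, the mixed area of two loops. One loop runs
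around the Julia set of $f$, and the other is the equipotential of level $r$ of
$g=f_r(\Theta)$. By the area theorem, if this integral is small then $g$ is close to
$f$. Since $f$ and $g$ have the same portrait, their inverse branches cut the two loops
into smaller loops in the same way, and the integral becomes a telescoping sum. We bound
this sum by the Cauchy--Schwarz inequality. All we need to know about the geometry of
$g$ is that disjoint annuli in a bounded region have bounded total area.

Apart from the existence of $f_r(\Theta)$, which is part of the definition of the ray,
the only substantial dynamical input is Ma\~n\'e's theorem. We use no surgery,
iteration scheme, rigidity or removability theorem, and relations between the critical
orbits play no role.

Several ingredients are borrowed. Lemma~\ref{lem:area} is a standard porosity argument
(compare \cite{CJY94,PR98}). The partition of the circle in Section~\ref{sec:branches}
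comes from \cite{BFH92,Ki05}. The passage from quadratic variation to Fourier
coefficients in Proposition~\ref{prop:loops} is a classical device of Wiener and Zygmund
\cite[Chapters III and VI]{Zy}. The mixed area is the usual pairing on $H^{1/2}$ of the
circle (see \cite{NS95}). Playing a square-summable family on one side against area on
the other is modeled on the removability proof of Jones--Smirnov \cite{JS00}.

\medskip
\noindent\textbf{Notations.}

-- Angles are in radians: $\T:=\mathbb R/2\pi\Z$ and $m_d(\theta):=d\cdot\theta$. The
variable $\zeta=t+i\theta$ ranges over the cylinder $\C/2\pi i\Z$.

-- $B(z,\rho)$ is a Euclidean disk, $\D:=B(0,1)$, and $\Area$ is Lebesgue measure.

-- $\J_h$ is the Julia set of a polynomial $h$, and
$G_h:=\lim_n d^{-n}\log^+|h^n|$ is its Green function, or \emph{escaping rate}. Thus
$G_h\circ h=d\,G_h$.

-- The letter $w$ denotes a finite word in the alphabet $\{1,\dots,d\}$, of length
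$|w|$. Sums over $w$ include the empty word $\emptyset$.

-- $C$ denotes a constant that depends only on $f$ and may change from line to line.

\section{Preliminaries}

\subsection{Area formulas}
If $\Phi(\zeta)=\sum_{k\in\Z}b_ke^{k\zeta}$ is univalent on the cylinder
$\{s<\re\zeta<t\}$, then Parseval's identity for $\Phi'$ shows that its image has area
\begin{equation}\label{eq:annulus}
\pi\sum_{k}|k|\,|b_k|^2\,\bigl|e^{2kt}-e^{2ks}\bigr|.
\end{equation}
Gronwall's area theorem states that if
$\Phi(\zeta)=e^\zeta+\sum_{k<0}b_ke^{k\zeta}$ is univalent on $\{\re\zeta>t\}$, then the
complement of its image has area
\begin{equation}\label{eq:gronwall}
\pi\Bigl(e^{2t}-\sum_{k<0}|k|\,|b_k|^2e^{2kt}\Bigr)\geq0.
\end{equation}

\subsection{Ma\~n\'e's theorem}
We use the following part of \cite[Theorem II]{Ma93}; see also \cite{ST00}.

\begin{thm}[Ma\~n\'e]\label{thm:mane}
Let $h$ be a rational map of degree at least two. Suppose that $x\in\J_h$ is neither a
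parabolic periodic point nor in the $\omega$-limit set of a recurrent critical point.
Then there are a disk $U$ centered at $x$ and an integer $D$ such that, for all
$n\geq0$, the map $h^n$ has degree at most $D$ on each component of $h^{-n}(U)$.
\end{thm}

A non-recurrent polynomial $f$ has no parabolic cycle, since it has no bounded Fatou
component. So the theorem applies at every point of $\J_f$. Note also that
$\J_f=\{G_f=0\}$, and that this set has empty interior.

\subsection{B\"ottcher maps and critical portraits}\label{sec:portrait}
For $h\in\mathcal P_d$, let $\psi_h$ be the B\"ottcher coordinate tangent to the
identity at $\infty$, and let $s_h$ be the maximum of $G_h$ on the critical points. Then
$\varphi_h(\zeta):=\psi_h^{-1}(e^\zeta)$ maps $\{\re\zeta>s_h\}$ conformally onto
$\{G_h>s_h\}$, and
\[
G_h(\varphi_h(\zeta))=\re\zeta,\qquad h(\varphi_h(\zeta))=\varphi_h(d\cdot\zeta).
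\]
The curve $t\mapsto\varphi_h(t+i\theta)$ is the \emph{external ray} of angle $\theta$.
If $s_h>0$, the functional equation shows that $\varphi_h$ extends continuously to
$\{\re\zeta=s_h\}$. Because $h$ is centered, it also shows that $\varphi_h$ has no
constant term:
\begin{equation}\label{eq:laurent}
\varphi_h(\zeta)=e^\zeta+\sum_{k<0}b_ke^{k\zeta}.
\end{equation}
Hence $h(z)=\psi_h(z)^d+O(z^{-d})$ at $\infty$, that is, $h$ is the polynomial part of
$\psi_h^d$. In particular, \emph{the coefficients of $h$ are polynomials in
$b_{-1},\dots,b_{1-d}$ that depend only on $d$.}

A \emph{critical portrait} of degree $d$ is a family
$\Theta=\{\Theta_1,\dots,\Theta_m\}$ of finite subsets of $\T$, each with at least two
points, such that
\begin{description}
\item[(CP1)] $m_d$ is constant on each $\Theta_j$;
\item[(CP2)] the convex hulls of the $\Theta_j$ in $\ol\D$ are pairwise disjoint;
\item[(CP3)] $\sum_j(\#\Theta_j-1)=d-1$.
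\end{description}

The portraits of a non-recurrent polynomial $f$ with critical points $c_1,\dots,c_m$ are
defined as in \cite{GZ19}. For each critical value, choose one external ray landing
there. Then $\Theta_j$ is the set of angles of those preimages of the ray chosen for
$f(c_j)$ that land at $c_j$.

The polynomial $g=f_r(\Theta)$ has the following properties, which are all that we use.
Its critical values lie on $\{G_g=r\}$, so that $s_g=r/d$, and its critical points can
be listed as $c'_1,\dots,c'_m$ with $\varphi_g(r/d+i\theta)=c_j'$ for all
$\theta\in\Theta_j$.

\section{Construction of boundary loops from non-recurrent polynomials}

In this section we fix $f$ and $\Theta$ as in Theorem~\ref{thm:main}. We attach a loop
in $\J_f$ to each word $w$, and prove that these loops are square-summable in a Sobolev
norm.

\subsection{Area near the Julia set}
Put $S(t):=\Area\{G_f\leq t\}$.

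\begin{lem}\label{lem:area}
There is $\alpha\in(0,1)$ such that $S(t)\leq Ct^{2\alpha}$ for $0<t\leq2\pi$.
\end{lem}

\begin{proof}
Since $\J_f$ is compact with empty interior, we can cover it by finitely many disks
$B_j=B(z_j,\rho_j)$ such that $z_j\notin\J_f$ and $B(z_j,2\rho_j)$ lies in one of the
disks given by Theorem~\ref{thm:mane}. Let $D$ be a common degree bound. Choose
$\eta\in(0,1/2)$ so that the closures of the disks $E_j:=B(z_j,2\eta\rho_j)$ miss
$\J_f$. We claim that
\begin{equation}\label{eq:porous}
\Area f^{-n}(B_j)\leq C\Area f^{-n}(E_j)\qquad\text{for all }n\geq0.
\end{equation}

Let $W$ be a component of $f^{-n}(B(z_j,2\rho_j))$. It is simply connected by the
maximum principle, and $F:=(f^n-z_j)/(2\rho_j)$ is a proper map $W\to\D$ of degree
$q\leq D$. Writing $F$ as a Blaschke product, we get $|F|=|\chi_1|\cdots|\chi_q|$, where
the $\chi_\mu:W\to\D$ are conformal isomorphisms. Therefore, in $W$,
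\[
\{|F|<1/2\}\subseteq\bigcup_\mu\{|\chi_\mu|<2^{-1/D}\}
\qquad\text{and}\qquad
\{|\chi_\mu|<\eta\}\subseteq\{|F|<\eta\}.
\]
Koebe's distortion theorem for $\chi_\mu^{-1}$ gives
$\Area\{|\chi_\mu|<2^{-1/D}\}\leq C\Area\{|\chi_\mu|<\eta\}$. Summing over $\mu$ and $W$
proves \eqref{eq:porous}.

Now choose $a>0$ and an integer $p\geq1$ such that $\{G_f\leq a\}\subseteq\bigcup_jB_j$
and $\bigcup_jE_j\subseteq\{a<G_f\leq ad^p\}$. By \eqref{eq:porous},
\[
S(ad^{-n})\leq C\bigl(S(ad^{p-n})-S(ad^{-n})\bigr).
\]
Thus $S(ad^{-n})\leq\frac{C}{1+C}\,S(ad^{p-n})$ for all $n\geq0$. The lemma follows by
iteration, since $S$ is increasing.
\end{proof}

\subsection{Quadratic variation of the boundary map}
For a function $u$ on $\T$ and an arc $I=(x,y)$, write $\Delta_Iu:=u(y)-u(x)$.

\begin{lem}\label{lem:variation}
The map $\varphi_f$ extends continuously to $\{\re\zeta\geq0\}$. The loop
$\gamma(\theta):=\varphi_f(i\theta)$ in $\J_f$ satisfies
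\[
\sum_{I\in\mathcal I}|\Delta_I\gamma|^2\leq C\delta^{2\alpha}
\]
for every finite family $\mathcal I$ of disjoint open arcs of length at most
$\delta\leq\pi$.
\end{lem}

\begin{proof}
For an arc $I$, let $S_I(t)$ be the area of the image under $\varphi_f$ of
$\{s+i\theta:0<s<t,\ \theta\in I\}$. If $(\theta-t,\theta+t)\subseteq I$, the mean value
inequality on the disk $B(t+i\theta,t)$ gives
\begin{equation}\label{eq:mean}
\pi t^2\,|\varphi_f'(t+i\theta)|^2\leq S_I(2t).
\end{equation}
In particular $|\varphi_f'(t+i\theta)|\leq Ct^{\alpha-1}$ for $t\leq1$, by
Lemma~\ref{lem:area}. So $\varphi_f(t+i\theta)$ converges uniformly in $\theta$ as
$t\to0$, which gives the extension.

For $I=(x,y)\in\mathcal I$, join $ix$ to $iy$ by the two segments $t+i(x+t)$ and
$t+i(y-t)$, where $0\leq t\leq(y-x)/2$. Integrating the bound \eqref{eq:mean} along them,
we find
\[
|\Delta_I\gamma|\leq2\int_0^\delta S_I(t)^{1/2}\,\frac{\mathrm dt}{t}.
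\]
As $\varphi_f$ is injective, $\sum_IS_I(t)\leq S(t)$. Minkowski's inequality and
Lemma~\ref{lem:area} now yield
\[
\Bigl(\sum_I|\Delta_I\gamma|^2\Bigr)^{1/2}
\leq2\int_0^\delta S(t)^{1/2}\,\frac{\mathrm dt}{t}\leq C\delta^\alpha.\qedhere
\]
\end{proof}

\subsection{Inverse branches}\label{sec:branches}
Let $P:=m_d(\Theta_1\cup\dots\cup\Theta_m)$, a set of at most $d-1$ angles. Call two
angles outside $\bigcup_j\Theta_j$ equivalent if, for every $j$, they lie in the same
component of $\T\sm\Theta_j$. By (CP2) and (CP3), the convex hulls of the $\Theta_j$ cut
the disk into $d$ regions. So there are exactly $d$ classes $L_1,\dots,L_d$, each a
union of open arcs. The next lemma says that $f$ and $f_r(\Theta)$ act on these classes
in the same way.

\begin{lem}\label{lem:branches}
Each $\theta\in\T\sm P$ has exactly one $m_d$-preimage $\sigma_\nu(\theta)$ in each
$L_\nu$. Let $r>0$, $g:=f_r(\Theta)$ and $V:=\{G_g<r\}$. There are continuous inverse
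branches $f_{[\nu]}:\J_f\to\J_f$ of $f$ and $g_{[\nu]}:\ol V\to V$ of $g$,
$1\leq\nu\leq d$, such that for $\theta\notin P$
\begin{equation}\label{eq:branches}
f_{[\nu]}(\gamma(\theta))=\gamma(\sigma_\nu(\theta)),\qquad
g_{[\nu]}\bigl(\varphi_g(r+i\theta)\bigr)=\varphi_g\bigl(r/d+i\sigma_\nu(\theta)\bigr).
\end{equation}
The maps $g_{[\nu]}$ are univalent on $V$, and the domains $g_{[\nu]}(V)$ are pairwise
disjoint.
\end{lem}

\begin{proof}
Let $(h,\rho)$ stand for either $(f,0)$ or $(g,r)$. The slits
$\{\varphi_h(t+ip):t\geq\rho\}$, $p\in P$, are pairwise disjoint arcs going to $\infty$,
and their tips are the critical values of $h$. (For $h=f$, recall that only one ray was
chosen at each critical value.) Their complement $U$ is a simply connected domain
without critical values. So $h$ has $d$ univalent inverse branches on $U$, with disjoint
images.

Each branch extends continuously to the tips. Indeed, a tip has arbitrarily small
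neighborhoods that meet $U$ in a connected set, so the cluster set of the branch there
is a connected subset of a finite fiber of $h$. The union of $U$ and the tips contains
$\{G_h\leq\rho\}$.

For $\theta\notin P$, the ray $\{\varphi_h(t+i\theta):t>\rho\}$ lies in $U$. The $d$
branches send it to the $d$ rays $\{\varphi_h(t/d+i\theta'):t>\rho\}$ with
$m_d(\theta')=\theta$. For each $j$, the star
\[
Y_j:=\{\varphi_h(t+i\theta):t\geq\rho/d,\ \theta\in\Theta_j\}
\]
is mapped by $h$ into a slit, so the image of $U$ under a branch lies in a single
component of $\C\sm Y_j$. But $Y_j$ separates rays whose angles are in different
components of $\T\sm\Theta_j$. Hence all angles $\theta'$ produced by one branch lie in
one class. Together, the $d$ branches produce all but finitely many angles, so they
correspond bijectively to the $d$ classes. This proves the first assertion. Let
$h_{[\nu]}$ be the branch corresponding to $L_\nu$. Letting $t\to\rho$ gives
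\eqref{eq:branches}.
\end{proof}

The preimage under $m_d$ of a component of $\T\sm P$ consists of $d$ arcs, each lying in
one class. Hence $\sigma_\nu$ is affine with slope $1/d$ on every component of
$\T\sm P$.

\subsection{The boundary loops}
For $w=\nu_1\cdots\nu_n$, put $f_{[w]}:=f_{[\nu_1]}\circ\dots\circ f_{[\nu_n]}$, and
define $g_{[w]}$ and $\sigma_w$ in the same way; the empty word gives the identity. The
\emph{boundary loops} of $f$ are the continuous maps
\[
\gamma_w:=f_{[w]}\circ\gamma:\T\to\J_f.
\]
They do not depend on $r$. Let $a_{w,k}$, $k\in\Z$, be the Fourier coefficients of
$\gamma_w$.

\begin{prop}\label{prop:loops}
The sum $M:=\sum_w\sum_{k}|k|^{1+\alpha}|a_{w,k}|^2$ is finite.
\end{prop}

\begin{proof}
Fix an integer $N\geq4$ and $x\in\T$. The points $x+2\pi j/N$ cut $\T$ into $N$ equal
arcs; call this family $\mathcal I_x$.

Given $n\geq0$, subdivide these arcs further at the points of
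$P_n:=\bigcup_{0\leq j<n}m_d^j(P)$. Each arc splits into at most $(n+1)d$ open pieces.
On each piece $I'$, every $\sigma_w$ with $|w|=n$ is defined and affine with slope
$d^{-n}$, and $\gamma_w=\gamma\circ\sigma_w$ by \eqref{eq:branches}. By continuity,
$\Delta_{I'}\gamma_w=\Delta_{\sigma_w(I')}\gamma$. The arcs $\sigma_w(I')$, $|w|=n$, are
the $d^n$ components of $m_d^{-n}(I')$. So, as $w$ and $I'$ vary, these arcs are
pairwise disjoint and of length at most $2\pi/(Nd^n)$. The Cauchy--Schwarz inequality
and Lemma~\ref{lem:variation} give
\[
\sum_{|w|=n}\sum_{I\in\mathcal I_x}|\Delta_I\gamma_w|^2
\leq(n+1)d\sum_{|w|=n}\sum_{I'}|\Delta_{\sigma_w(I')}\gamma|^2
\leq C(n+1)(Nd^n)^{-2\alpha}.
\]
Sum over $n$ and average over $x$. By Parseval's identity, the result is
\[
4N\sum_w\sum_k|a_{w,k}|^2\sin^2(\pi k/N)\leq CN^{-2\alpha}.
\]
If $N/4\leq|k|<N/2$, then $4N\sin^2(\pi k/N)\geq|k|$. These values of $k$ therefore
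contribute at most $CN^{-\alpha}$ to $M$. It remains to sum over $N=4,8,16,\dots$.
\end{proof}

By the Cauchy--Schwarz inequality again, the Fourier series of each $\gamma_w$ converges
absolutely.

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r>0$, and let $g=f_r(\Theta)$ and $V=\{G_g<r\}$. The argument has four steps.

\medskip
\noindent\textbf{Step I.} The mixed areas $A_w(t)$.

\smallskip
For each word $w$, put $\Phi_w:=g_{[w]}\circ\varphi_g$. This map is continuous on the
cylinder $\{r/d\leq\re\zeta\leq r\}$ and univalent in its interior, where we write
$\Phi_w(\zeta)=\sum_kb_{w,k}e^{k\zeta}$. The image of the interior is an annulus
contained in $g_{[w]}(V)\cap\{r/d^{|w|+1}<G_g<r/d^{|w|}\}$. For different words these
sets are disjoint subsets of $V$, by Lemma~\ref{lem:branches}. Since
$\Area V\leq\pi e^{2r}$ by \eqref{eq:gronwall}, formula \eqref{eq:annulus} gives
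\begin{equation}\label{eq:total}
\sum_w\sum_k|k|\,|b_{w,k}|^2\,\bigl|e^{2kr}-e^{2kr/d}\bigr|\leq e^{2r}.
\end{equation}

Let $t\in\{r/d,r\}$. By continuity, the loop $\theta\mapsto\Phi_w(t+i\theta)$ has
Fourier coefficients $b_{w,k}e^{kt}$. The polynomial $g^{|w|+1}$ maps it to the analytic
curve $\theta\mapsto\varphi_g(d\cdot(t+i\theta))$. So the loop is analytic except at
finitely many points, where it has one-sided Puiseux expansions. In particular it is
absolutely continuous, and we may define
\begin{equation}\label{eq:A}
A_w(t):=\frac1{2\pi i}\int_\T\ol{\gamma_w(\theta)}\;
\partial_\theta\Phi_w(t+i\theta)\dd\theta
=\sum_kk\,\ol{a_{w,k}}\,b_{w,k}\,e^{kt}.
\end{equation}
The second equality comes from integrating the Fourier series of $\gamma_w$ term by
term.

\medskip
\noindent\textbf{Step II.} The mixed areas telescope.

\smallskip
By \eqref{eq:branches}, for $\theta\notin P$ we have
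\[
\gamma_{w\nu}(\theta)=\gamma_w(\sigma_\nu(\theta)),\qquad
\Phi_{w\nu}(r+i\theta)=\Phi_w\bigl(r/d+i\sigma_\nu(\theta)\bigr).
\]
Hence the substitution $\theta'=\sigma_\nu(\theta)$ turns the integral defining
$A_{w\nu}(r)$ into the part over $L_\nu$ of the integral defining $A_w(r/d)$. The classes
$L_\nu$ partition $\T$ up to a finite set, so $\sum_\nu A_{w\nu}(r)=A_w(r/d)$. By
induction on $n$,
\begin{equation}\label{eq:telescope}
A_\emptyset(r)=\sum_{|w|<n}\bigl(A_w(r)-A_w(r/d)\bigr)+\sum_{|w|=n}A_w(r).
\end{equation}

\medskip
\noindent\textbf{Step III.} The mixed area $A_\emptyset(r)$ is small.

\smallskip
Put
\[
Q_w:=\sum_k|k|\,|a_{w,k}|\,|b_{w,k}|\,\bigl|e^{kr}-e^{kr/d}\bigr|,\qquad
\tau_k:=\frac{|e^{kr}-e^{kr/d}|}{e^{kr}+e^{kr/d}}=\tanh\frac{|k|(r-r/d)}2.
\]
Then $|e^{kr}-e^{kr/d}|^2=\tau_k\,|e^{2kr}-e^{2kr/d}|$ and
$\tau_k\leq\min\{1,|k|r\}\leq(|k|r)^\alpha$. Apply the Cauchy--Schwarz inequality to the
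sum over all pairs $(w,k)$, and use \eqref{eq:total} and Proposition~\ref{prop:loops}:
\[
\sum_wQ_w\leq\Bigl(\sum_w\sum_k|k|\,\tau_k\,|a_{w,k}|^2\Bigr)^{1/2}e^r
\leq M^{1/2}r^{\alpha/2}e^r.
\]
By \eqref{eq:A}, we have $|A_w(r)-A_w(r/d)|\leq Q_w$. We also have
$|A_w(r)|\leq Q_w/\tau_1$, because $\tau_1e^{kr}\leq|e^{kr}-e^{kr/d}|$ for $k\neq0$. So,
with $r$ fixed, the last sum in \eqref{eq:telescope} tends to $0$ as $n\to\infty$. We
conclude that
\begin{equation}\label{eq:small}
|A_\emptyset(r)|\leq M^{1/2}r^{\alpha/2}e^r.
\end{equation}

\medskip
\noindent\textbf{Step IV.} Convergence of the coefficients.

\smallskip
The numbers $a_k:=a_{\emptyset,k}$ and $b_k:=b_{\emptyset,k}$ are the coefficients of
$\varphi_f$ and $\varphi_g$ in \eqref{eq:laurent}. Thus \eqref{eq:A} and the area
theorem \eqref{eq:gronwall} give
\[
\sum_{k<0}|k|\,\ol{a_k}\,b_ke^{kr}=e^r-A_\emptyset(r),\qquad
\sum_{k<0}|k|\,|a_k|^2\leq1,\qquad
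\sum_{k<0}|k|\,|b_k|^2e^{2kr}\leq e^{2r}.
\]
Expanding the square, we obtain
\[
\sum_{k<0}|k|\,\bigl|a_k-b_ke^{kr}\bigr|^2\leq(e^r-1)^2+2\re A_\emptyset(r).
\]
By \eqref{eq:small}, the right side is $O(r^{\alpha/2})$ as $r\to0$. Hence
$b_k=a_k+O(r^{\alpha/4})$ for each fixed $k<0$. As noted in Section~\ref{sec:portrait},
the coefficients of $g$ and of $f$ are the values of the same polynomials at
$(b_{-1},\dots,b_{1-d})$ and at $(a_{-1},\dots,a_{1-d})$, respectively. The theorem
follows, with $\beta=\alpha/4$.
\end{proof}

\begin{rmk}
Non-recurrence entered only through Lemma~\ref{lem:area}. The proof therefore applies to
any $f\in\mathcal C_d$ with $\Area\{G_f\leq t\}=O(t^\varepsilon)$ for some
$\varepsilon>0$, its portraits being defined as in Section~\ref{sec:portrait}. This
includes the Collet--Eckmann polynomials in $\mathcal C_d$ without bounded Fatou
components: their basin of infinity is a H\"older domain \cite{GS98}, and their Julia
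set has upper Minkowski dimension less than two \cite{PR98}.
\end{rmk}

\end{document}
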